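# Steinhaus sets for integral lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Mauldin constructed a planar set that meets every isometric copy of $\mathbb Z^2$ and in which no squared distance is an integer. We show that their theorem fails for almost every integral lattice in each dimension $n\ge3$, and for every integral lattice of dimension $n\ge5$ except possibly $A_5$ and $E_6$. The main obstruction occurs at primes $p\ge5$ where the lattice is isotropic and has bad reduction. It also shows that no set, measurable or not, meets every isometric copy of $\mathbb Z^2\times\sqrt5\,\mathbb Z$ exactly once. In dimensions 3 and 4, under a hypothesis at the prime 2, we determine exactly which lattices admit the finite configurations that such a construction requires.

## 1. Introduction.

A *Steinhaus set* for a lattice $L\subset\mathbb R^n$ is a set meeting the image of $L$ under every rigid motion in exactly one point. Steinhaus asked whether $\mathbb Z^2$ has one. Jackson and Mauldin [6] proved that it does, in a stronger form: their set meets every isometric copy of $\mathbb Z^2$, and the squared distance between two of its points is never an integer. These two conditions make sense for any *integral* lattice, meaning one on which $Q(x)=|x|^2$ takes integer values. We call a set satisfying them a *strong Steinhaus set*. Intersecting such a set with $m^{-1}L$ gives the following finite property.

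> **(F)** For every $m\ge1$ there is a set of representatives for $m^{-1}L/L$ with $Q(s-s')\notin\mathbb Z$ whenever $s\ne s'$.

Little is known about the problem in higher dimensions (see the survey [7]). Kolountzakis and Wolff [8] showed that $\mathbb Z^n$ has no *measurable* Steinhaus set for $n\ge3$, and Chan and Mauldin [2] extended this to integral lattices. Without measurability, it is known that $\mathbb Z^n$ has no Steinhaus set for $n\ge4$, because it lies in a larger integral lattice. That argument says nothing about maximal lattices. Goldstein and Mauldin [5] studied the finite problem for $\mathbb Z^3$ and gave heuristic evidence that this lattice has no Steinhaus set.

In this paper we show that if $L$ has rank $n\ge3$ and satisfies (F), then

$$L\text{ is maximal, and }L\otimes\mathbb Z_p\text{ is anisotropic for every prime }p\ge5\text{ dividing }\operatorname{disc}L. \tag{1.1}$$

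Thus in each rank the lattices with a strong Steinhaus set have density zero. For $n\ge5$ we exclude every lattice but $A_5$ and $E_6$. Now suppose that $\operatorname{disc}L$ is odd or $L\otimes\mathbb Z_2$ is anisotropic. For $n=3$ we show that (F) is equivalent to (1.1), and for $n=4$ that (F) holds exactly when $L$ is maximal of square discriminant (see Theorem 6.1). When $L$ is regular, for instance of class number one, the obstruction at $p\ge5$ applies to ordinary Steinhaus sets as well.

We begin by reducing (F) to a problem over $\mathbb Z_p$. In §3 we find the main obstruction. A theorem of Ball, Govaerts and Storme [1] on ovoids forces a solution to look like an affine plane modulo $p$. Comparing a lattice $M$ with its neighbors between $pM$ and $p^{-1}M$, we find that three parallel classes of lines in this plane lift modulo $p^2$, and we show that this is impossible. In §4 we treat the primes 2 and 3. In §5 we construct local solutions from genera of class number one. The idea of obtaining exact coverings from such genera comes from the ovoids of Conway, Kleidman and Wilson [3] and Moorhouse [9]. We assemble the results in §6, and in §7 we prove a lemma on the two genera used in §5.

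Property (F) is only a necessary condition, and we construct no Steinhaus set in $\mathbb R^n$. In particular the question for $\mathbb Z^3$ remains open. Our reference for quadratic forms is [10].

## 2. Definitions, localization, and separated systems.

Given a quadratic form $Q$, set $B(x,y)=Q(x+y)-Q(x)-Q(y)$. We write $\langle a_1,\dots,a_n\rangle$ for the lattice with form $\sum a_ix_i^2$, and $H$ for the binary lattice with form $xy$. Root lattices are scaled so that roots have $Q=1$. We put $L_p=L\otimes\mathbb Z_p$.

An integral lattice, over $\mathbb Z$ or $\mathbb Z_p$, is *maximal* if it lies in no larger integral lattice on the same space. So $L$ is maximal if and only if every $L_p$ is. The discriminant is $\det B$ in even rank and $\frac12\det B$ in odd rank. A prime $p$ is *bad* if it divides the discriminant, and *good* otherwise. Equivalently, $p$ is bad when some nonzero $y\in L/pL$ has $Q(y)=0$ and $B(y,\cdot)=0$.

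Let $V$ be a nondegenerate quadratic space over $\mathbb Q_p$. We use two facts from §§82 and 91 of [10].

**(2.1)** Every finitely generated $\mathbb Z_p$-submodule of $V$ on which $Q$ is integral lies in a maximal lattice, and any two maximal lattices on $V$ are isometric.

**(2.2)** A maximal lattice has the form $H^w\perp A$, where $A$ is anisotropic and $A=\{x\in\mathbb Q_pA:Q(x)\in\mathbb Z_p\}$.

If $p$ is good, then $\operatorname{rank}A\le2$, by Chevalley's theorem and Hensel's lemma. If $p$ is odd, then
$$A\simeq\langle u_1,\dots,u_i\rangle\perp\langle pv_1,\dots,pv_j\rangle,$$
where $\langle u_1,\dots,u_i\rangle$ and $\langle v_1,\dots,v_j\rangle$ are anisotropic modulo $p$. Hence $j\le2$, and $p^j$ is the exact power of $p$ in the discriminant.

**Definition.** Let $\Lambda$ be an integral $\mathbb Z_p$-lattice on $V$. A *separated system* for $\Lambda$ is a set $S\subset V$ that meets every coset of $\Lambda$ and satisfies $Q(s-s')\notin\mathbb Z_p$ for all distinct $s,s'\in S$.

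This property is unchanged if we translate $S$ or multiply $Q$ by a unit.

**Proposition 2.1.** *Suppose $\Lambda$ has a separated system $S$.*

(a) *The lattice $\Lambda$ is maximal, and $S$ meets every coset of every maximal lattice on $V$ exactly once.*

(b) *Every orthogonal summand of $\Lambda$ has a separated system.*

*Proof.* A coset of an integral lattice contains at most one point of $S$. A lattice properly containing $\Lambda$ contains at least two, so $\Lambda$ is maximal. Let $\Lambda'$ be another maximal lattice. Isometries preserve volume, so $\Lambda$ and $\Lambda'$ have the same index $k$ in $\Lambda+\Lambda'$. Each coset of $\Lambda+\Lambda'$ contains exactly $k$ points of $S$, and these are distinct modulo $\Lambda'$. This proves (a).

Now let $\Lambda=\Lambda_1\perp\Lambda_2$, and project $S\cap(\mathbb Q_p\Lambda_1+\Lambda_2)$ to $\mathbb Q_p\Lambda_1$. The image meets every coset of $\Lambda_1$, and the projection changes $Q(s-s')$ by an element of $Q(\Lambda_2)\subseteq\mathbb Z_p$. This proves (b). $\square$

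**Proposition 2.2.** *An integral lattice $L$ satisfies* (F) *if and only if $L_p$ has a separated system for every prime $p$.*

*Proof.* Suppose (F) holds. For the representatives with $m=p^a$, the numbers $Q(s-s')$ lie in $\mathbb Z[1/p]\smallsetminus\mathbb Z$, and hence outside $\mathbb Z_p$. There are countably many cosets of $L_p$ in $\mathbb Q_pL$. Each is compact, and each contains one representative once $a$ is large. Pass to a subsequence of the $a$ along which the representative in each coset converges. Since $\mathbb Q_p\smallsetminus\mathbb Z_p$ is closed, the limits form a separated system.

Conversely, take separated systems $S_p$ and fix $m$. For $c\in m^{-1}L/L$ and $p\mid m$, let $s_p(c)$ be the point of $S_p$ in $c+L_p$. By the Chinese Remainder Theorem there is $s(c)\in c$ with $s(c)-s_p(c)\in mL_p$ for all $p\mid m$. If $c\ne c'$, then $s_p(c)\ne s_p(c')$ for some $p\mid m$, and
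$$Q\big(s(c)-s(c')\big)\equiv Q\big(s_p(c)-s_p(c')\big)\not\equiv0\pmod{\mathbb Z_p}.\qquad\square$$

## 3. Bad primes greater than 3.

An ovoid of the parabolic quadric in $\mathbb P^4(\mathbb F_p)$ is a set of $p^2+1$ pairwise nonorthogonal points of the quadric. For the elliptic quadric in $\mathbb P^5(\mathbb F_p)$ it is a set of $p^3+1$ such points. We use two published results. When $p$ is prime, every ovoid of the first quadric is a hyperplane section [1]. The second quadric has no ovoid [11]. We need them in affine form.

**Proposition 3.1.** *Let $p$ be an odd prime and $W$ a nondegenerate quadratic space over $\mathbb F_p$. Let $T\subset W$ satisfy $Q(x-x')\ne0$ for all distinct $x,x'\in T$.*

(a) *If $\dim W=3$ and $|T|=p^2$, then $T$ is a coset of an anisotropic plane.*

(b) *If $W$ is the orthogonal sum of a hyperbolic plane and an anisotropic plane, then $|T|\ne p^3$.*

*Proof.* Give $\mathbb F_p\oplus W\oplus\mathbb F_p$ the form $(a,x,b)\mapsto Q(x)+ab$. The vectors $(0,0,1)$ and $(1,x,-Q(x))$, $x\in T$, are isotropic, and their mutual inner products are $1$ and $-Q(x-x')$. So they give $|T|+1$ pairwise nonorthogonal points of the quadric. Now (b) follows from [11].

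In case (a) these points lie in a hyperplane by [1]. As the hyperplane contains $(0,0,1)$, its equation is $\alpha a+\ell(x)=0$, and necessarily $\ell\ne0$. Thus the $p^2$ points of $T$ fill the affine plane $\ell(x)=-\alpha$. The hypothesis on $T$ says that $\ker\ell$ is anisotropic. $\square$

For a function $F$ on $\mathbb F_p^2$, write $\Delta_dF(z)=F(z+d)-F(z)$.

**Proposition 3.2.** *Let $p\ge5$. There are no functions $F,G:\mathbb F_p^2\to\mathbb Z/p^2\mathbb Z$ with $F(x,y)\equiv x$ and $G(x,y)\equiv y\pmod p$ such that*
$$\Delta_{(0,1)}^2F=\Delta_{(1,0)}^2G=\Delta_{(1,-1)}^2(F+G)=0.$$

*Proof.* Set $a=\Delta_{(1,0)}$ and $b=\Delta_{(0,1)}$. These operators commute, and $\Delta_{(1,-1)}=(a-b)(1+b)^{-1}$. So the hypotheses read
$$b^2F=0,\qquad a^2G=0,\qquad (a-b)^2(F+G)=0.$$
Applying $a^2$ to the last equation gives $a^3(a-2b)F=0$. Applying $a+2b$ to this gives $a^5F=0$, and hence $a^pF=0$.

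Since $F\equiv x\pmod p$, we have $aF\equiv1$ and $a^jF\equiv0\pmod p$ for $j\ge2$. Also $(1+a)^p$ is the identity. Therefore in $\mathbb Z/p^2\mathbb Z$,
$$0=\big((1+a)^p-1\big)F=\sum_{j=1}^{p-1}\binom pj a^jF=p,$$
a contradiction. $\square$

**Proposition 3.3.** *Let $p\ge5$ and $u\in\mathbb Z_p^\times$. Then $H\perp\langle pu\rangle$ has no separated system.*

*Proof.* Suppose $S$ is one, with $0\in S$. Multiply $Q$ by $p/u$. Then
$$Q(s-s')\notin p\mathbb Z_p\quad\text{for distinct }s,s'\in S.$$
By Proposition 2.1, $S$ has exactly one point in each coset of each lattice with form $p(xy+pz^2)$.

Call a basis $e,f,g$ of the space a *frame* if $Q(xe+yf+zg)=xy+z^2$. Frames exist, and for each of them $e,pf,pg$ span a lattice with form $p(xy+pz^2)$.

**Step 1.** Let $M$ be the lattice spanned by any frame, and let $s\in S$. The sublattice just described has index $p^2$ in $M$, so $(S-s)\cap M$ has exactly $p^2$ points. The difference of any two has unit norm. By Proposition 3.1(a),

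$$(S-s)\cap M\text{ maps bijectively onto an anisotropic plane through }0\text{ in }M/pM. \tag{3.1}$$

Now fix one such $M$, and let $P\subset M/pM$ be the plane obtained with $s=0$. For $z\in P$, let $\sigma(z)$ be the point of $S\cap M$ that reduces to $z$.

**Step 2.** Take $d\in P$ with $Q(d)$ a nonzero square, and a linear form $\ell:M\to\mathbb Z_p$ whose reduction vanishes at $d$. We claim that for each $z\in P$ there is $\gamma\in\mathbb F_p$ with

$$\ell(\sigma(z+td))\equiv\ell(\sigma(z))+p\gamma t\pmod{p^2}\qquad(t\in\mathbb F_p). \tag{3.2}$$

We may scale $d$ so that $Q(d)=1$. Lift $d$ to $g\in M$ with $Q(g)=1$. The orthogonal complement of $g$ in $M$ is unimodular and has the discriminant of $H$, so it is isometric to $H$. Hence $M$ is spanned by a frame $e,f,g$. Write
$$\sigma(z+td)-\sigma(z)=pa_te+pb_tf+c_tg,$$
where $a_t,b_t,c_t\in\mathbb Z_p$ and $c_t\equiv t\pmod p$.

Let $M'$ be the neighbor of $M$ spanned by the frame $p^{-1}e,\,pf,\,g$. The $p$ vectors above lie in $M'$, and their coordinates in $M'/pM'$ are $(0,b_t,t)$. By (3.1), applied to $M'$ and $s=\sigma(z)$, they lie in an anisotropic plane. They also lie in the plane where the first coordinate vanishes. That plane contains the isotropic vector $(0,1,0)$, so the two planes are distinct and meet in a line through $0$. Thus $b_t\equiv\beta t\pmod p$ for some $\beta$.

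Using the frame $pe,\,p^{-1}f,\,g$ in the same way gives $a_t\equiv\alpha t\pmod p$. Since $p\mid\ell(g)$, we obtain (3.2) with $\gamma=\alpha\ell(e)+\beta\ell(f)+\ell(g)/p$.

**Step 3.** The form on $P$ is isometric to the norm form of $\mathbb F_{p^2}$. So $Q$ takes nonzero square values on exactly $(p+1)/2\ge3$ of the lines through $0$ in $P$. Choose coordinates $x,y$ on $P$ so that three of these lines are spanned by $(0,1)$, $(1,0)$ and $(1,-1)$. Choose linear forms $X,Y:M\to\mathbb Z_p$ whose reductions restrict to $x,y$ on $P$.

Let $F=X\circ\sigma$ and $G=Y\circ\sigma$, taken modulo $p^2$. Apply (3.2) to the three directions, with $\ell=X$, $Y$ and $X+Y$ respectively. We find that $F$ and $G$ satisfy the conditions of Proposition 3.2, which is impossible. $\square$

## 4. The primes 2 and 3.

**Proposition 4.1.** *Let $\Lambda$ be a $\mathbb Z_2$-lattice of rank $n$ with a separated system. Then $n\le6$, and if $n\ge5$ the prime $2$ is good.*

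*Proof.* Let $S$ be a separated system containing $0$.

First suppose that $n\ge5$ and $2$ is bad. Take $y\in\Lambda\smallsetminus2\Lambda$ with $Q(y)\in2\mathbb Z_2$ and $B(y,\Lambda)\subseteq2\mathbb Z_2$. Let $s$ be the point of $S$ in $\frac12y+\Lambda$. Then $B(s,\Lambda)\subseteq\mathbb Z_2$ and $Q(s)\in\frac12\mathbb Z_2$. As $s\ne0$, we get $Q(s)\in\frac12+\mathbb Z_2$.

The kernel of $B(s,\cdot)$ on $\Lambda/2\Lambda$ has dimension at least 4, so it contains a 3-dimensional subspace avoiding $y$. By Chevalley's theorem $Q$ has a nontrivial zero on this subspace. Lift it to $v\in\Lambda$, and let $t$ be the point of $S$ in $\frac12v+\Lambda$. Then $t\ne0,s$ and $Q(t)\in\frac12\mathbb Z_2$, so $Q(t)\in\frac12+\mathbb Z_2$. Also $B(s,t)\in\mathbb Z_2$. Hence $Q(s-t)\in\mathbb Z_2$, a contradiction.

Now suppose $n\ge7$. Then 2 is good, so by (2.2) we have $\Lambda=H^3\perp\Lambda_1$, where $\Lambda_1$ contains a vector $g$ with $Q(g)$ odd. Let $e_i,f_i$ $(1\le i\le3)$ be the standard basis of $H^3$. For $y,z\in\{0,1\}^3$ and $\varepsilon\in\{0,1\}$, take $s_y,t_{z,\varepsilon}\in S$ with
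$$2s_y=\sum_i y_ie_i+2a_y,\qquad 2t_{z,\varepsilon}=\sum_i z_if_i+\varepsilon g+2b_{z,\varepsilon},$$
where $a_y,b_{z,\varepsilon}\in\Lambda$. Given $y$ and $z$, put $w=\sum y_iz_i$, choose $\varepsilon\equiv w\pmod2$, and set
$$D=\sum_i y_ie_i-\sum_i z_if_i-\varepsilon g.$$
Then $Q(D)=\varepsilon Q(g)-w$ is even. So $2Q(s_y-t_{z,\varepsilon})\in\mathbb Z_2$, and

$$2Q(s_y-t_{z,\varepsilon})\equiv\varepsilon\,\frac{Q(g)-1}2+\binom w2+B(D,b_{z,\varepsilon})+B(D,a_y)\pmod2. \tag{4.1}$$

The left side is odd unless the two points coincide, which happens only for $y=z=0$. Thus its sum over the 64 pairs $(y,z)$ is odd.

For fixed $z$, the reductions of $\varepsilon$, $D$ and $b_{z,\varepsilon}$ are affine functions of $y\in\mathbb F_2^3$. So the first three terms on the right of (4.1) have degree at most 2 in $y$. For fixed $y$, the last term is affine in $z$. A polynomial of degree at most 2 sums to zero over $\mathbb F_2^3$, so the sum of the right side is even. This is a contradiction. $\square$

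**Proposition 4.2.** *Let $\Lambda$ be an isotropic $\mathbb Z_3$-lattice with a separated system. Then $9\nmid\operatorname{disc}\Lambda$.*

*Proof.* Suppose not. By (2.2) and Proposition 2.1, we may assume $\Lambda=H\perp A$, where $A=\langle3v_1,3v_2\rangle$ and $\langle v_1,v_2\rangle$ is anisotropic modulo 3. With $e,f$ the standard basis of $H$, set
$$M=\tfrac13\mathbb Z_3e+\mathbb Z_3f+\tfrac13A.$$
On $M$ the form $3Q$ is $H\perp\langle v_1,v_2\rangle$. The lattice $M$ contains $[M:\Lambda]=27$ points of the system, and $3Q$ is a unit on their differences. Their images in $M/3M$ contradict Proposition 3.1(b). $\square$

## 5. Constructing separated systems.

**Proposition 5.1.** *Let $K=E_7$ with $p$ any prime, or let $K=E_6$ with $p=3$. If $K_p=H\perp\Lambda$, then $\Lambda$ has a separated system.*

*Proof.* The lattice $K_p$ is maximal, since $K$ has discriminant 1 or 3. Let $J=\mathbb Zr\perp K$ with $Q(r)=1$. Say that $v$ *splits* a lattice $J'$ if $v\in J'$, $Q(v)=1$, and $B(v,J')$ is divisible by 2. The only vectors splitting $J$ are $\pm r$. Set
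$$\Sigma=\big\{v\in\mathbb Z[1/p]J:\ Q(v)=1,\ B(v,J)\subseteq2\mathbb Z[1/p]\big\}.$$
Let $J'$ be a $\mathbb Z_p$-lattice on $\mathbb Q_pJ$ isometric to $J_p$. Then $J'\cap\mathbb Z[1/p]J$ lies in the genus of $J$, so by Lemma 7.1 it is isometric to $J$. Hence exactly one pair $\pm v\in\Sigma$ splits $J'$.

Let $e,f_0$ be the standard basis of the summand $H$ of $K_p$, and put
$$r_0=r-2p^{-1}e,\qquad f=f_0+p^{-1}r-p^{-2}e,\qquad W=\mathbb Q_p\Lambda.$$
Then $Q(r_0)=1$, $Q(f)=0$ and $B(e,f)=1$. The orthogonal complement of $r_0$ is $(\mathbb Q_pe+\mathbb Q_pf)\perp W$. Write each $v\in\Sigma$ as
$$v=a_vr_0+2u_v,\qquad a_v\in\mathbb Q_p,\quad u_v\in r_0^\perp.$$
In particular $a_r=1$ and $u_r=p^{-1}e$.

Let $U$ be a maximal lattice on $r_0^\perp$, so that $U\simeq K_p$ by (2.1). Then $v$ splits $\mathbb Z_pr_0\perp U$ if and only if $a_v\in\mathbb Z_p$ and $u_v\in U$. This is immediate except for necessity when $p=2$. In that case $a_v\in\mathbb Z_2$ and $u_v$ lies in the dual of $U$. On the nontrivial class of the dual of $E_7$ we have $Q\equiv\frac34$ modulo integers. So $u_v\notin U$ would give $a_v^2=1-4Q(u_v)\equiv2\pmod4$, which is impossible. We conclude:

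**(5.1)** For each maximal lattice $U$ on $r_0^\perp$, exactly one pair $\pm v\in\Sigma$ has $a_v\in\mathbb Z_p$ and $u_v\in U$.

For $x\in W$, set $\phi(x)=f+x-Q(x)e$. This vector is isotropic, and
$$B(\phi(x),e)=1,\qquad B(\phi(x),\phi(x'))=-Q(x-x').$$
The lattice
$$U_x=\big(\mathbb Z_pe+\mathbb Z_p\phi(x)\big)\perp\{w-B(w,x)e:\ w\in\Lambda\}$$
is isometric to $K_p$, and hence maximal. Take $v$ as in (5.1) for $U_x$, and let $c=B(u_v,e)\in\mathbb Z_p$.

We claim that $c$ is a unit. Otherwise $Q$ is integral on the span of $u_v$ and $u_r=p^{-1}e$, so these two vectors lie in a common maximal lattice. Then (5.1) gives $v=\pm r$. This is impossible, since $p^{-1}e\notin U_x$.

The $W$-component of $u_v$ lies in $cx+\Lambda$, so it equals $cy$ for some $y=y(x)\in x+\Lambda$. Comparing norms,
$$u_v=c\,\phi(y)+be,\qquad b=Q(u_v)/c\in\mathbb Z_p.$$
Note that $y$ depends only on the pair $\pm v$.

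The set $S=\{y(x):x\in W\}$ meets every coset of $\Lambda$. Suppose $y,y'\in S$ arise from $v,v'$, and that $Q(y-y')\in\mathbb Z_p$. Then
$$B(u_v,u_{v'})=-cc'Q(y-y')+cb'+c'b\in\mathbb Z_p.$$
So $u_v$ and $u_{v'}$ lie in a common maximal lattice. By (5.1), $v'=\pm v$, and thus $y=y'$. Hence $S$ is a separated system. $\square$

**Proposition 5.2.** *A maximal $\mathbb Z_p$-lattice $\Lambda$ has a separated system in each of the following cases.*

(a) *$\Lambda$ is anisotropic.*

(b) *$p$ is good and $\Lambda$ has rank 3, 4 or 5.*

(c) *$p=3$ and $\Lambda$ has rank 3.*

*Proof.* In case (a), $\Lambda$ contains every vector of integral norm, so any set of coset representatives will do.

By (2.2), a lattice of rank 5 for which $p$ is good is $H^2\perp\langle u\rangle$ with $u$ a unit. Any two of these become isometric after scaling by a unit. Proposition 5.1 with $K=E_7$ therefore covers all of them. Good lattices of rank 3 or 4 are orthogonal summands of these, as we see by adding $H$ or $\langle1\rangle$ respectively. So (b) follows from Proposition 2.1(b).

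In case (c) only $H\perp\langle3u\rangle$ remains. Since $E_6\otimes\mathbb Z_3\simeq H^2\perp\langle u',3u''\rangle$ for units $u',u''$, Proposition 5.1 gives a separated system for $H\perp\langle u',3u''\rangle$. Now pass to a summand and scale by a unit. $\square$

Thus the bound $p\ge5$ in Proposition 3.3 cannot be lowered.

## 6. Classifying the lattices.

**Theorem 6.1.** *Let $L$ be an integral lattice of rank $n\ge3$.*

(1) *Suppose $L$ satisfies* (F), *as it does if it has a strong Steinhaus set. Then $L$ is maximal, and $L_p$ is anisotropic for every bad prime $p\ge5$.*

(2) *If $L$ satisfies* (F) *and $n\ge5$, then $L\simeq A_5$ or $L\simeq E_6$.*

(3) *Suppose that $2$ is good or $L_2$ is anisotropic. If $n=3$, then* (F) *is equivalent to the conclusion of* (1). *If $n=4$, then* (F) *holds if and only if $L$ is maximal and $\operatorname{disc}L$ is a square.*

*Proof.* (1) By Propositions 2.1 and 2.2, each $L_p$ has a separated system and is maximal. If $p\ge5$ is bad and $L_p$ is isotropic, then by (2.2) it has an orthogonal summand $H\perp\langle pu\rangle$. This contradicts Propositions 2.1(b) and 3.3.

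(2) Every $L_p$ is isotropic, since $n\ge5$. By (1) and Propositions 4.1 and 4.2, $n$ is 5 or 6 and $\operatorname{disc}L$ is 1 or 3. Thus $(L,B)$ is an even lattice of rank 5 and determinant 2 or 6, or of rank 6 and determinant 1 or 3. The only such lattices are $A_5$ and $E_6$ [4].

(3) For $n=3$, the conclusion of (1) and the hypothesis at 2 place every $L_p$ in one of the cases of Proposition 5.2. Now apply Proposition 2.2.

Let $n=4$. If $L$ is maximal of square discriminant, then each $L_p$ is anisotropic or isometric to $H^2$. So (F) follows in the same way.

Conversely, assume (F). Then for each $p\ne3$, either $p$ is good or $L_p$ is anisotropic. In the second case $\operatorname{disc}L$ is a square in $\mathbb Q_p$. Hence $\operatorname{disc}L$ is a square or 3 times a square. The hypothesis at 2 shows that its class in $\mathbb Q_2^\times/\mathbb Q_2^{\times2}$ is 1 or 5, which excludes the second possibility. $\square$

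**Corollary 6.2.** *Fix $n\ge3$, and order the positive definite integral forms in $n$ variables by the largest absolute value of a coefficient. The forms whose lattices have a strong Steinhaus set have density zero.*

*Proof.* Let $p\ge5$. At least one third of the forms in $n-1$ variables over $\mathbb F_p$ are nondegenerate and isotropic. Extend such a form to $n$ variables with arbitrary cross terms. Exactly one value of the last diagonal coefficient makes the extension degenerate. An integral form with such a reduction is bad and isotropic at $p$, so it is excluded by Theorem 6.1(1).

Thus at least a proportion $1/(3p)$ of the residue classes modulo $p$ is excluded. By the Chinese Remainder Theorem, the remaining forms have upper density at most $\prod_{5\le p\le X}\big(1-\frac1{3p}\big)$ for every $X$. This product tends to 0. $\square$

Recall that $L$ is *regular* if it represents every positive integer represented by all the $L_p$. Lattices of class number one are regular.

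**Corollary 6.3.** *Let $L$ be a regular integral lattice. Suppose $L_p$ has an orthogonal summand $H$ for some bad prime $p\ge5$. Then no set meets every isometric copy of $L$ in exactly one point.*

*Proof.* Suppose $S$ is such a set. Then $S'=S\cap\mathbb Z[1/p]L$ meets every coset of $L_p$ in $\mathbb Q_pL$. Take distinct $s,s'\in S'$, and suppose $k=Q(s-s')$ lies in $\mathbb Z_p$. Then $k$ is a positive integer. It is represented by $L_\ell$ for $\ell\ne p$, since $s-s'\in L_\ell$. It is represented by $L_p$, since $H$ represents all of $\mathbb Z_p$.

So $L$ represents $k$, and some isometric copy of $L$ contains both $s$ and $s'$. This is impossible, and hence $S'$ is a separated system for $L_p$. We now reach a contradiction as in Theorem 6.1(1). $\square$

**Remark.** Corollary 6.3 applies to the one-class lattices $\langle1,1,5\rangle$ and $A_4$ with $p=5$, and to $A_6$ with $p=7$. If $L$ represents every positive integer, then every Steinhaus set for $L$ is strong. So no such lattice of rank at least 5 has a Steinhaus set, except possibly $A_5$ and $E_6$.

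We have not decided (F) for these two lattices, nor for the lattices of rank 3 or 4 that satisfy (1.1) and are both bad and isotropic at 2. For lattices that are not regular, our nonexistence results concern only strong Steinhaus sets.

## 7. Lemma on two one-class genera.

The following fact is well known.

**Lemma 7.1.** *The lattices $A_1\perp E_7$ and $A_1\perp E_6$ have class number one.*

*Proof.* Lattices in one genus have isomorphic discriminant forms, and $E_8$ is the only even unimodular positive definite lattice of rank 8.

The lattice $A_1\perp E_7$ has index 2 in $E_8$, so every lattice in its genus embeds in $E_8$ with index 2. The Weyl group has two orbits on the nonzero elements of $E_8/2E_8$, and the corresponding sublattices of index 2 are $A_1\perp E_7$ and $D_8$. These lie in different genera, since $Q$ takes the value $\frac14$ on the dual of the first and only values in $\frac12\mathbb Z$ on the dual of the second.

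The lattice $A_1\perp E_6$ is the orthogonal complement in $E_8$ of a vector with $Q=3$. Gluing to $\langle3\rangle$ along the discriminant form shows that the same is true of every lattice in its genus. There are 6720 such vectors in $E_8$, and $|W(E_8)|/|W(A_1\perp E_6)|=6720$. So they form a single orbit under the Weyl group. $\square$
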